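\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\ec}{\prec_\exists}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}
\title[Reduction to maximal fields of rank one]{Reduction of the model theory of $\F_q((t))$ to maximal fields of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the existential Ax--Kochen--Ershov principle for the fields elementarily equivalent to $\F_q((t))$ is equivalent to the same principle for certain maximal fields with value group $\R$. This removes both immediate extensions and value groups of higher rank from the problem. The theorem also applies to a recursive axiom system that does not mention additive polynomials. Hence the principle for maximal fields of rank one alone implies that the full theory of $\F_q((t))$ is model complete and decidable. That remaining case is not settled here.
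\end{abstract}

\maketitle

\section{Introduction}
For a valued field $(K,v)$ we write $vK$, $Kv$ and $\cO_v$ for the value group, the residue field and the valuation ring. By $K\ec F$ we mean that $K$ is existentially closed in $F$ in the language of rings. We fix a power $q$ of a prime $p$.

Over a tame field, the extensions of the valuation to $K(x)$ are well understood. Dutta and Kuhlmann \cite{DK} describe them by key polynomials, implicit constant fields and pseudo Cauchy sequences. Information of this kind underlies the Ax--Kochen--Ershov principles for tame fields \cite{K3}. The central step in their proof is that a tame field is existentially closed in its immediate extensions. It rests on henselian rationality, which is proved by passing to tame subfields of finite rank and then to rank one \cite{K4}.

A main goal of this theory is to decide the first order theory of $\F_q((t))$, which is not tame. Two obstacles appear. First, it is not known whether the models of this theory are existentially closed in their immediate extensions; cf.\ \cite[Open Problem 13]{K5}. Second, it is not known that they have enough submodels of finite rank, so the usual reduction to rank one is not available. We show that both obstacles disappear once a problem about maximal fields of rank one is solved.

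We use the language of valued fields with a constant $t$. Let $T_0$ be the theory of valued fields $(K,v)$ of characteristic $p$ such that
\sn
(A1) \ $(K,v)$ is henselian and defectless, and $Kv=\F_q\,$,
\sn
(A2) \ $vK$ is a $\Z$-group with least positive element $vt$.
\sn
Kuhlmann \cite{K1} showed that $T_0$ is incomplete. Let $T_1$ be obtained by adding the scheme
\sn
(A3) \ every nonempty subset of $\cO_v\setminus\{0\}$ that is definable with parameters has an element of least value.
\sn
Then $T_1$ is recursive and holds in $\F_q((t))$. Throughout, $T$ is any theory with
\[
T_1\>\subseteq\> T\>\subseteq\> \mathrm{Th}(\F_q((t)))\>.
\]

For a convex subgroup $\Gamma$ of $vK$, let $v_\Gamma$ be the coarsening of $v$ with value group $vK/\Gamma$, and let $K_\Gamma$ be its residue field. In the value groups of models of $T_0$ \emph{we only consider nonzero convex subgroups}. Valuations induced on residue fields keep their names. An extension $(F|K,w)$ of valued fields will be called \textbf{good} if $Kw\ec Fw$.

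Suppose that $K\models T$ is $\aleph_1$-saturated and $\gamma\in vK$ is larger than $\Z vt$. Let $\Gamma^-$ be the largest convex subgroup not containing $\gamma$, and $\Gamma^+$ the smallest one containing it. We call $(K_{\Gamma^+},v_{\Gamma^-})$ the \textbf{real section} of $K$ at $\gamma$. It is a maximal field with value group $\R$, so it has no proper immediate extensions. Our main theorem is:

\begin{theorem}\label{MT}
The following are equivalent:
\sn
(a) \ for every $K\models T$ and every $\Gamma$, the field $K$ is existentially closed in every good extension of $(K,v_\Gamma)$,
\sn
(b) \ every real section $(M,w)$ of an $\aleph_1$-saturated model of $T$ is existentially closed in every finitely generated good extension $(F,w)$ with $wF=\R$.
\end{theorem}

\begin{corollary}\label{cor1}
If (b) holds, then $T$ is model complete and axiomatizes the theory of $\F_q((t))$. Moreover, every model of $T$ is then existentially closed in all its immediate extensions, and $\F_q(t)^h\prec\F_q((t))$.
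\end{corollary}

The residue fields of real sections are henselian of $p$-degree one. Taking $T=T_1$ we obtain a criterion in which no theory occurs.

\begin{corollary}\label{cor2}
Assume that $M\ec F$ for every good valued function field $(F|M,w)$ of characteristic $p$ such that $(M,w)$ is maximal, $wF=wM=\R$, and $Mw$ is a large field with $[Mw:(Mw)^p]=p$. Then the first order theory of $(\F_q((t)),v,t)$ is decidable.
\end{corollary}

We do not prove (b), so the decidability of $\F_q((t))$ remains open. Section~\ref{sectrem} describes what is left to do.

We will prove Theorem~\ref{MT} in a more precise form. Let (a$_n$) and (b$_n$) be the restrictions of (a) and (b) to extensions of transcendence degree at most $n$. Let $\cK$ be the class of fields $k$ such that $t\in k\ec K_\Gamma$ for some $K\models T$ and some $\Gamma$. Consider the statement
\sn
(R) \ every $k\in\cK$, with the trivial valuation, is existentially closed in all its good extensions.
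\sn
This is a form of hypothesis (R4) of \cite{ADF}. It follows from (b), and also from local uniformization (Lemma~\ref{R}).

\begin{theorem}\label{MTn}
For every $n$, (a$_n$) implies (b$_n$). If (R) holds, then (b$_n$) implies (a$_n$).
\end{theorem}

\begin{corollary}\label{cor3}
Assume (R). Then $T$ is model complete if and only if (b) holds.
\end{corollary}

Earlier work on the decidability of $\F_q((t))$ concentrates on existential sentences. Denef and Schoutens \cite{DS} decided them assuming resolution of singularities, and \cite{ADF} weakened the assumption to (R4). Anscombe and Fehm treated unconditionally the sentences without $t$ \cite{AF1} and those with three quantifiers \cite{AF2}. The recent announcement of resolution in characteristic $p$ reported in \cite[Remark 2]{PS} is not used here. For the full theory, axioms involving additive polynomials or extremality were proposed in \cite{K1,AK}. Real sections come from the decomposition of saturated valued fields used in \cite{AK,JK}.

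The proof has two main ideas. Given a counterexample of least dimension, we pass to the coarsest valuation for which it is still a counterexample. Axiom (A3) shows that this valuation is approached by a \emph{countable} sequence of coarsenings. By saturation, the extension then has valuation bases, and immediate extensions play no further role. Next, a specialization moves any finite number of archimedean classes into a single one without creating a rational point. We repeat this in a construction in the style of Robinson's finite forcing, and in the limit the whole obstruction lies in one real section.

\section{Preliminaries}

\subsection{Existential closedness and residue fields}
A \textbf{variety} is an affine scheme of finite type over a field. We have $k\ec l$ if and only if every $k$-variety with a point in $l$ has one in $k$. Equivalently, $l$ embeds over $k$ in an ultrapower $k^U$. In this case $l|k$ is regular, and $k'\ec\mathrm{Frac}(l\otimes_k k')$ for every extension $k'|k$, since Zariski density of rational points survives base change. The relation $\ec$ is transitive and preserved by ultraproducts. Hence ultraproducts and subextensions of good extensions are good. We take all ultrapowers that we construct to be $\aleph_1$-saturated.

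\begin{lemma}\label{lift}
Let $(K,w)$ be henselian and $k$ a trivially valued subfield with $Kw|k$ separable.
\sn
1) Every finitely generated subextension of $Kw|k$ lifts to $K$ over $k$.
\sn
2) For some ultrapower there is a $k$-embedding $\iota:Kw\to K^U$ such that $\iota a$ has residue $a$ for all $a\in Kw$.
\sn
3) If $k\ec K$, then $k\ec Kw$.
\end{lemma}
\begin{proof}
For 1), lift a separating transcendence basis and apply Hensel's Lemma. An ultraproduct of these lifts gives 2), and 3) follows from 1).
\end{proof}

We fix a prime $\ell\ne p$.

\begin{lemma}\label{T0}
Take $K\models T_0$ and a convex subgroup $\Gamma$.
\sn
1) $(K,v_\Gamma)$ is henselian and defectless with divisible value group, and $K_\Gamma\models T_0\,$. The element $t$ is a $p$-basis of $K$ and of $K_\Gamma\,$.
\sn
2) We have $va\geq 0$ if and only if $1+ta^\ell$ is an $\ell$-th power in $K$.
\sn
3) If $\Gamma'$ is convex in $vK^U$ and $\Gamma\subseteq\Gamma'\subseteq\Gamma^U$, then $K_\Gamma\ec (K^U)_{\Gamma'}\,$.
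\sn
4) Real sections are maximal and have value group $\R$.
\end{lemma}
\begin{proof}
1): A composition of two valuations is henselian and defectless if and only if both are. Further, $\Gamma$ is a $\Z$-group and $vK/\Gamma$ is divisible. A finite subextension of $K^{1/p}|K$ has ramification index at most $p$ and residue degree $1$, hence degree at most $p$. As $t\notin K^p$, it is a $p$-basis. The same argument applies to $K_\Gamma\,$.
\sn
2): If $va\geq 0$, use Hensel's Lemma. Otherwise, the value of $1+ta^\ell$ is $vt+\ell va$, which is not divisible by $\ell$.
\sn
3): The valuation $v_{\Gamma'}$ on $(K^U)_{\Gamma^U}=(K_\Gamma)^U$ is henselian and trivial on $K_\Gamma\,$. Its residue field is separable over $K_\Gamma$ by 1). Apply part 3) of Lemma~\ref{lift}.
\sn
4): The group $\Gamma^+/\Gamma^-$ is archimedean and divisible, and by saturation it is complete. A nest of $v_{\Gamma^-}$-balls without a smallest member therefore has a countable coinitial strictly decreasing subnest. Between two consecutive members lies a $v$-ball. By saturation these $v$-balls have a common point. So the real section is spherically complete, that is, maximal.
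\end{proof}

By 1), Lemma~\ref{lift} applies to $(K,v_\Gamma)$ with $k=\F_p(t)$. All lifts below are taken to fix $t$.

\subsection{Valuation bases}
A basis $b_1,\dots,b_r$ of a $K$-subspace of $(F,w)$ is a \textbf{valuation basis} if $w\sum c_ib_i=\min wc_ib_i$ for all $c_i\in K$. The extension $(F|K,w)$ is \textbf{vs-defectless} if all finite dimensional subspaces have one. This always holds if $w$ is trivial on $K$. The following amalgamation is in essence due to Baur \cite{B}; see also \cite{De}.

\begin{lemma}\label{amal}
Let $(F|K,w)$ be good and vs-defectless, with $wK$ divisible and $Kw$ infinite. Let $(L|K,w)$ be any extension, and embed $wF$ and $wL$ over $wK$ in an ordered abelian group. Then $(F,w)$ embeds over $K$ in a good extension of $(L,w)$ with value group $wF+wL$.
\end{lemma}
\begin{proof}
For a valuation basis $(b_i)$, give $\sum b_i\otimes l_i\in F\otimes_KL$ the value $\min (wb_i+wl_i)$. This is the largest such minimum over all representations of the element, so it does not depend on the basis. The associated graded ring is $\gr F\otimes_{\gr K}\gr L$.

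This ring has a finer grading by $(wF\oplus wL)/wK$, which is torsion free since $wK$ is divisible. Each component is freely generated by a unit over the domain $B=Fw\otimes_{Kw}Lw$. Hence the part belonging to a finitely generated subgroup is a Laurent polynomial ring over $B$. So the graded ring is a domain, and we have defined a valuation. The residue field of $\mathrm{Frac}(F\otimes_KL)$ is a directed union of rational function fields over $\mathrm{Frac}\,B$. Therefore $Lw$ is existentially closed in it.
\end{proof}

\subsection{Trivially valued base fields}

\begin{lemma}\label{R}
Statement (R) follows from (b). It also follows from local uniformization for valued function fields over trivially valued fields of characteristic $p$.
\end{lemma}
\begin{proof}
Let $k\ec K_\Gamma\,$, and let $(F,w)$ be a good extension of $k$. We may assume that it is finitely generated, hence of finite rank.

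Assume (b). Decomposing $w$ and using induction on the rank, we reduce to the case $wF\subseteq\R$. Choose an ultrapower with an element $\gamma\in\Gamma^U$ larger than $\Gamma$, and let $M$ be the real section of $K^U$ at $\gamma$. Its valuation is trivial on $k$, and $k\ec M$ by Lemma~\ref{T0}. By Lemma~\ref{amal}, $F$ embeds over $k$ in a good extension $N$ of $M$ with value group $\R$. By (b), $k\ec M\ec N$, so $k\ec F$.

Now assume that $w$ has a regular center on a model of $F|k$. The field $k$ is existentially closed in the residue field of the center. Hence the center is a smooth point, and the $k$-rational points are dense in its closure. Thus the model has a smooth rational point. As $k$ is existentially closed in a nontrivially valued henselian field, it is large, and $k\ec F$.
\end{proof}

\section{Compression of counterexamples}

\subsection{Soluble varieties}
Let $X$ be a variety over $K\models T_0\,$. We call it \textbf{$\Gamma$-soluble} if it has a point in a good extension of $(K,v_\Gamma)$, and \textbf{soluble} if this holds for some $\Gamma$. Thus (a$_n$) says that soluble varieties of dimension at most $n$ over models of $T$ have rational points.

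We write $X=X_s\,$, where $s$ is the tuple of coefficients of a system of equations of fixed format. The convex subgroup generated by $\gamma$ is denoted by $\langle\gamma\rangle$.

\begin{lemma}\label{sol}
1) If $X$ is $\Gamma$-soluble and $\Delta\subseteq\Gamma$, then $X$ is $\Delta$-soluble.
\sn
2) If $\Gamma\subseteq\Gamma'\subseteq\Gamma^U$ and $X$ is $\Gamma'$-soluble over $K^U$, then it is $\Gamma$-soluble over $K$.
\sn
3) There are formulas $\sigma_j$, $j\in\N$, depending only on the format, with the following property. For all $K\models T_0$ and all $s,c$ in $K$ with $0<vc<\infty$, the variety $X_s$ is $\langle vc\rangle$-soluble if and only if $K\models\sigma_j(s,c)$ for all $j$.
\sn
4) If $K\models T$ and $X$ is soluble, then there is a largest $\Delta=\Delta(X)$ for which $X$ is $\Delta$-soluble. The set $\{\gamma\in vK\mid \gamma>\Delta\}$ has a countable coinitial subset.
\end{lemma}
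\begin{proof}
1): Let $(F,w)$ be a good extension of $(K,v_\Gamma)$. Embed $Fw$ over $K_\Gamma$ in an ultrapower of $(K_\Gamma,v_\Delta)$, and compose $w$ with the valuation induced on $Fw$. This makes $F$ a good extension of $(K,v_\Delta)$.
\sn
2): By part 3) of Lemma~\ref{T0}, $(K^U,v_{\Gamma'})$ is a good extension of $(K,v_\Gamma)$.
\sn
3): Consider the class of all $(K,s,c)$ for which $X_s$ is $\langle vc\rangle$-soluble. In an ultraproduct of its members, the variety is soluble for the ultraproduct of the groups $\langle vc_i\rangle$. So by 1), the class is closed under ultraproducts. By 2), a structure belongs to the class if one of its ultrapowers does. By the Keisler--Shelah theorem, such a class is elementary \cite[Section 6.1]{CK}.
\sn
4): Let $\Delta$ be the union of all $\Gamma$ for which $X$ is $\Gamma$-soluble. By 1) and 3), a positive value $vc$ lies in $\Delta$ exactly if all $\sigma_j(s,c)$ hold. Choose an ultrapower with $\gamma\in\Delta^U$ larger than $\Delta$. By \L o\'s's theorem and 3), $X$ is $\langle\gamma\rangle$-soluble over it. By 2), $X$ is $\Delta$-soluble.

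For each $j$ such that $\sigma_j(s,c)$ fails for some $c\neq 0$ of positive value, (A3) provides a least such value $\gamma_j\,$. These elements lie above $\Delta$, and every element above $\Delta$ is at least as large as one of them.
\end{proof}

The next lemma passes from models of $T$ to their residue fields, which are not known to be models of $T$.

\begin{lemma}\label{down}
Assume (a$_m$). Take $K\models T$ and $\Delta\subsetneq\Gamma$. Let $(F,w)$ be a good extension of $(K_\Gamma,v_\Delta)$ of transcendence degree at most $m$, with $\Gamma/\Delta$ cofinal in $wF$. Then $K_\Gamma\ec F$.
\end{lemma}
\begin{proof}
Set $\kappa=K_\Gamma\,$. As $t$ is not a $p$-th power in $Fw$, it is none in $F$, so $F|\kappa$ is separable. It therefore suffices to find a $\kappa$-point on $Y=\mathrm{Spec}\,\kappa[y_1,\dots,y_r]$ whenever $y_i\in F$ and $Y$ is smooth. Choose $c\in\kappa^\times$ with $wy_i>wc$ for all $i$, and a lift $\iota:\kappa\to K^U$.

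Take an extension of $(K^U,v_{\Gamma^U})$ with residue field $F^U$. Compose its valuation with $w^U$, and let $N$ be the henselization. This is a good extension of $(K^U,v_{\Delta^U})$. By smoothness, $y$ lifts to a point $\tilde y$ of $Y\otimes_\iota K^U$ in $N$. The elements $\tilde y_i/\iota c$ have positive value, so each $1+t(\tilde y_i/\iota c)^\ell$ has an $\ell$-th root in $N$.

The $\tilde y_i$ and these roots generate a field of transcendence degree at most $m$ over $K^U$. By (a$_m$) and part 2) of Lemma~\ref{T0}, $Y\otimes_\iota K^U$ has a rational point with coordinates in $\iota(c)\cO_v\,$. It reduces to a point of $Y$ in $\kappa^U$. Hence $Y(\kappa)\ne\emptyset$.
\end{proof}

\subsection{Critical pairs}
\emph{In this and the next subsection we assume (R), (b$_n$) and (a$_{n-1}$)}, the last being void for $n=0$. We call $(K,X)$ a \textbf{critical pair} if $K$ is an $\aleph_1$-saturated model of $T$, and $X$ is a soluble variety over $K$ with $\dim X\leq n$ and $X(K)=\emptyset$.

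\begin{proposition}\label{crit}
Let $(K,X)$ be critical and $\Delta=\Delta(X)$. Then $\Delta\ne vK$, and $\Delta$ has no immediate successor among the convex subgroups. Moreover, $X$ has a point in a good extension $(F,w)$ of $(K,v_\Delta)$ with the following properties.
\sn
1) For $\Gamma\supsetneq\Delta$, let $w_\Gamma$ be the coarsening of $w$ by the convex hull $H_\Gamma$ of $\Gamma/\Delta$ in $wF$, and set $F_\Gamma=Fw_\Gamma\,$. Then there is a smooth $\cO_{v_\Gamma}$-algebra $R$ with $X(R\otimes K)\ne\emptyset$ that admits an $\cO_{v_\Gamma}$-homomorphism $R\to F_\Gamma\,$.
\sn
2) The extension $(F|K,w)$ is vs-defectless.
\end{proposition}
\begin{proof}
If $\Delta=vK$, then (R) would give $X(K)\ne\emptyset$. Take a good extension $F=K(x)$ of $(K,v_\Delta)$ with $x\in X(F)$. Coarsen $w$ by the largest convex subgroup of $wF$ that meets $wK$ trivially. By (R), applied to $K_\Delta\,$, the extension stays good. So we may assume:
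\begin{equation}\label{noinf}
\mbox{every nonzero convex subgroup of $wF$ meets $wK$ nontrivially.}
\end{equation}

Fix $\Gamma\supsetneq\Delta$ and set $\kappa=K_\Gamma\,$. Then $(F_\Gamma,w)$ is a good extension of $(\kappa,v_\Delta)$ with value group $H_\Gamma$ and transcendence degree at most $n$. Since $X$ is not $\Gamma$-soluble,
\begin{equation}\label{notec}
\kappa\mbox{ is not existentially closed in }F_\Gamma\>.
\end{equation}
If $\Gamma$ were an immediate successor of $\Delta$, then $(\kappa,v_\Delta)$ would be a real section. By (\ref{noinf}), $H_\Gamma$ would be archimedean and hence equal to $\R$. Then (\ref{notec}) would contradict (b$_n$).

\sn
1): By (\ref{notec}) and Lemma~\ref{down}, $\trdeg F_\Gamma|\kappa=n=\trdeg F|K$. So $F_\Gamma|\kappa$ is finitely generated, and $w_\Gamma F=v_\Gamma K$ because the latter is divisible. As in Lemma~\ref{down}, $F_\Gamma|\kappa$ is separable. Lift a separating transcendence basis to $u=(u_1,\dots,u_n)$ in $F$.

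Then $w_\Gamma$ is the Gau{\ss} valuation on $K(u)$. By the Generalized Stability Theorem \cite{K2}, a valued function field without transcendence defect over a defectless field is defectless. Hence the extension $F^h|K(u)^h$ of henselizations with respect to $w_\Gamma$ is finite and unramified.

Write $\cO=\cO_{v_\Gamma}$ and let $\m$ be its maximal ideal. The valuation ring of $F^h$ is then a directed union of local rings of \'etale $\cO[u]$-algebras. So any finite subset of it lies in a subring $R$, \'etale over $\cO[u]$, such that $\m R$ is the center of $w_\Gamma$ and $R_{\m R}$ is a valuation ring. Applying this to suitable $K^\times$-multiples of the coordinates of $x$ proves 1).

\sn
2): We first treat $w_\Gamma\,$. Let $V\subset F$ be spanned over $K$ by $f_1,\dots,f_r\,$. We may assume that the $f_i$ lie in a ring $R$ as above. Choose a closed point of $R/\m R$ whose residue field $\kappa'$ is separable over $\kappa$. Lift it to $P:R\to\cO'$, where $\cO'$ is the valuation ring of the corresponding unramified extension $K'|K$. The Hasse derivations $\partial^{(\alpha)}$ with respect to $u$ give a homomorphism
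\[
\tau:R\to\cO'[[Z_1,\dots,Z_n]],\qquad \tau f=\sum_\alpha P(\partial^{(\alpha)}f)\,Z^\alpha\>.
\]
Its reduction is injective on $\kappa[u]$, hence on the domain $R/\m R$, which is algebraic over $\kappa[u]$. So for $g\in R\setminus\m R$, some coefficient of $\tau g$ is a unit.

The algebra $R$ and the $f_i$ descend to an \'etale $A[u]$-algebra $R_0\,$, where $A\subset\cO$ is a finitely generated ring. Since $R_0$ is noetherian, all vectors $(\partial^{(\alpha)}f_i)_i\in R_0^r$ lie in the span of those with $|\alpha|\leq N$, for some $N$. Therefore, for nonzero $f\in V$, the coefficients of $\tau f$ have a least value, and it is attained for some $|\alpha|\leq N$.

This least value is $w_\Gamma f$. Indeed, we may assume that $w_\Gamma f=0$. Then $hf=g$ with $g,h\in R\setminus\m R$, and least coefficient values add under multiplication. So $(V,w_\Gamma)$ embeds isometrically in a finite power of $K'$ with the minimum norm. Since $K'|K$ is unramified, it also embeds in such a power of $K$. By Gaussian elimination, every element of $V$ has a best $w_\Gamma$-approximation in every subspace of $V$.

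Now we turn to $w$. Let $V$ have a valuation basis $b_1,\dots,b_r\,$, and take $f\in F\setminus V$. By induction on the dimension, it suffices to show that $w(f-V)$ has a maximum. Suppose not.

By part 4) of Lemma~\ref{sol}, and since $\Delta$ has no immediate successor, there are $\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ properly containing $\Delta$ with intersection $\Delta$. By (\ref{noinf}), the groups $H_j=H_{\Gamma_j}$ have intersection $0$. As $wF/H_j=v_{\Gamma_j}K$ is divisible for every $j$, it follows that $wK$ is dense in $wF$.

By what we proved for $w_{\Gamma_j}$, there are $g_j=\sum_i c_{ij}b_i\in V$ such that the values $\alpha_j=w(f-g_j)$ increase strictly and $\alpha_j$ is maximal in $w(f-V)$ modulo $H_j\,$. For $k>j$ we have $w(c_{ik}-c_{ij})\geq\alpha_j-wb_i\,$. For $j\geq2$ choose $\beta_{ij}\in vK$ whose class in $wK$ lies strictly between $\alpha_{j-1}-wb_i$ and $\alpha_j-wb_i\,$. Any finite number of the conditions
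\[
v(c_i-c_{ij})\>\geq\>\beta_{ij}\qquad(1\leq i\leq r,\ j\geq 2)
\]
are satisfied by $c_i=c_{ik}$ for large $k$. By saturation, all of them have a common solution in $K$. Then $g=\sum c_ib_i$ satisfies $w(f-g)>\alpha_j$ for all $j$. So $w(f-g)$ is maximal modulo every $H_j\,$, and hence maximal. This contradiction proves 2).
\end{proof}

We have no control over the quantifiers in the formulas $\sigma_j\,$. The next lemma allows us to secure each of them by an existential formula.

\begin{lemma}\label{pers}
Let $(K,X_s)$ be critical and $j\in\N$. Then there are $c\in K^\times$ with $vc>\Delta(X_s)$ and an existential formula $\theta$ with $K\models\theta(s,c)$, such that in all models of $T_0$ and for all $s',c',c''$,
\[
\theta(s',c')\>\wedge\>0<vc''\leq vc'\quad\Longrightarrow\quad\sigma_j(s',c'')\>.
\]
\end{lemma}
\begin{proof}
Set $\Delta=\Delta(X_s)$. Let $L\models T_0$ be any extension of $K$. Suppose that $c''\in L$ satisfies $0<vc''\leq\gamma$ for all $\gamma\in vK$ above $\Delta$. Let $\Gamma$ be the convex subgroup of $vL$ generated by $\Delta$ and $vc''$. Since $vK/\Delta$ is divisible, $\Gamma\cap vK=\Delta$. Hence $(L,v_\Gamma)$ extends $(K,v_\Delta)$.

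By Proposition~\ref{crit} and Lemma~\ref{amal}, $X_s$ is $\Gamma$-soluble over $L$. So $L\models\sigma_j(s,c'')$. By compactness, this conclusion already follows from $T_0\,$, a finite part of the diagram of $K$, and a single inequality $0<vc''\leq vc$ with $vc>\Delta$.
\end{proof}

\subsection{Merging archimedean classes}

\begin{proposition}\label{merge}
Let $(K,X_s)$ be critical. Let $a$ be a finite tuple in $K$ that contains $s$ and satisfies a quantifier free formula $\theta$. Then there are a critical pair $(K',X_{s'})$, a corresponding tuple $a'$ containing $s'$ and satisfying $\theta$, and consecutive convex subgroups $\Gamma^-\subset\Gamma^+$ of $vK'$, such that
\sn
(i) \ $\Delta(X_{s'})\subseteq\Gamma^-$,
\sn
(ii) \ $va'_i\in\Gamma^+$ whenever $a'_i\ne0$,
\sn
(iii) \ $\Gamma^-<va'_i<\infty$ whenever $\Delta(X_s)<va_i<\infty$.
\end{proposition}
\begin{proof}
Take $\Delta$ and $(F,w)$ as in Proposition~\ref{crit}. As $\Delta$ has no immediate successor, there is $\Gamma\supsetneq\Delta$ containing none of the values $va_i>\Delta$. Set $\cO=\cO_{v_\Gamma}$ and $\kappa=K_\Gamma\,$, and write $\bar b$ for the residue in $\kappa$ of $b\in\cO$.

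Choose $K'=K^U$ with an element $\gamma\in\Gamma^U$ larger than $\Gamma$. Let $M=K'_{\Gamma^+}$ be the real section at $\gamma$, and $\kappa'=K'_{\Gamma^-}$ its residue field. Then $\kappa$ is a subfield of $M$ on which $v_{\Gamma^-}$ is trivial, and $\kappa\ec\kappa'$. Note that $\Delta^U\subseteq\Gamma^-\subseteq\Gamma^U$.

Consider the pairs $(A,d)$, where $A\subset\cO$ is a finitely generated $\F_p[t]$-algebra and $0\ne d\in A$. They are directed by inclusion and divisibility, and $K=\bigcup A[1/d]$.

\sn
\emph{Step 1. For each $(A,d)$ there is an $\F_p[t]$-homomorphism $\varphi:A[1/d]\to K'$ such that $\varphi b$ has $v_{\Gamma^-}$-residue $\bar b$ for all $b\in A$, and all nonzero elements of the image have their value in $\Gamma^+$.}

Lift $\kappa$ to an ultrapower of $(K,v_\Gamma)$. This ultrapower is a good extension of the trivially valued field $\kappa$. Apply Lemma~\ref{amal} to it and to $M$ \emph{with the trivial valuation}, and pass to the henselization. We obtain a field $N$ containing $K$ and $M$, and $M\ec N$ by (R).

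Let $b_1,\dots,b_r$ generate $A$, and choose $z\in M^\times$ with $v_{\Gamma^-}z>0$. In $N$, the elements $(b_i-\bar b_i)/z$ have positive value. Hence each $1+t((b_i-\bar b_i)/z)^\ell$ is an $\ell$-th power. Since $M\ec N$, part 2) of Lemma~\ref{T0} yields an $\F_p[t]$-homomorphism $A[1/d]\to M$ that sends each $b_i$ into $\bar b_i+z\cO_v\,$. Finally, lift the field generated by its image from $M$ to $K'$ by Lemma~\ref{lift}.

\sn
\emph{Step 2. For all sufficiently large $(A,d)$, the tuple $a'=\varphi a$ satisfies $\theta$, (ii) and (iii), and $X_{\varphi s}$ is soluble of dimension at most $n$.}

Let $e,e'$ range over the nonzero elements among $1$, the $a_i$ and the terms occurring in $\theta(a)$. We require that they be units of $A[1/d]$, and that $e/e'\in A$ whenever $e/e'\in\cO$. If $v(e/e')>\Gamma$, then $v\varphi(e/e')>\Gamma^-$. If $v(e/e')\in\Gamma$, then $\varphi(e/e')$ has the same residue as $e/e'$, and hence the same value. This gives $\theta$ and (iii), and (ii) holds by Step 1. For suitable $d$, all fibers of $X_s$ over $A[1/d]$ have dimension at most $n$.

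For large $(A,d)$, the algebra $R$ of Proposition~\ref{crit} descends to a smooth $A$-algebra $R_0$ such that $X_s$ has a point in $R_0[1/d]$. Let $N'$ be the henselization of $(F^U,w^U)$. It is a good extension of $(K',v_{\Delta^U})$. Let $w'$ be the coarsening of its valuation by the convex hull of $\Gamma^-/\Delta^U$. Then $w'$ is henselian and extends $v_{\Gamma^-}\,$. It restricts to $w_\Gamma$ on $F$, because $\Gamma\subseteq\Gamma^-\subseteq\Gamma^U$.

Since $\varphi$ preserves residues, $R_0\to F_\Gamma\to N'w'$ is a homomorphism of $A$-algebras when $A$ acts through $\varphi$. By smoothness it lifts to $R_0\to\cO_{w'}\,$. As $\varphi d\ne0$, we obtain a point of $X_{\varphi s}$ in $N'$.

\sn
\emph{Step 3. There are arbitrarily large $(A,d)$ for which $X_{\varphi s}$ is not $\Gamma^-$-soluble.}

Suppose not, and take an ultrafilter $W$ on the set of pairs that contains all final segments. The maps $\varphi$ induce an embedding of $(K,v_\Gamma)$ in $(K',v_{\Gamma^-})^W$. On residue fields it is the inclusion $\kappa\ec\kappa'\prec(\kappa')^W$, so it is a good extension. Now form the ultraproduct of good extensions of $(K',v_{\Gamma^-})$ in which the $X_{\varphi s}$ have points. It is a good extension of $(K,v_\Gamma)$ in which $X_s$ has a point. This contradicts $\Gamma\supsetneq\Delta$.

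\smallskip
Choose $\varphi$ as in Steps 2 and 3, and set $s'=\varphi s$. A variety with a rational point is soluble for every convex subgroup, so $X_{s'}(K')=\emptyset$. Thus $(K',X_{s'})$ is critical, and (i) holds by part 1) of Lemma~\ref{sol}.
\end{proof}

\subsection{Proof of the main theorems}
\mbox{ }\sn
\emph{Proof of Theorem~\ref{MTn}:} \
By Lemma~\ref{down}, (a$_n$) implies (b$_n$). Conversely, assume (R) and (b$_n$). By induction on $n$ we may assume (a$_{n-1}$). Suppose that (a$_n$) fails. After passing to an ultrapower, we have a critical pair $(K_0,X_s)$. Choose $c_*\in K_0^\times$ with $vc_*>\Delta(X_s)$.

From now on we regard $s$ and $c_*$ as variables from a countable supply. Enumerate all existential formulas in these variables. We construct models $K_i\,$, increasing finite sets of variables with interpretations in $K_i\,$, and increasing finite sets $\Theta_i$ of quantifier free formulas that hold under these interpretations. Throughout, $(K_i,X_s)$ will be critical and $\Delta(X_s)<vc_*<\infty$. We start with $\Theta_0=\emptyset$, and pass from $i$ to $i+1$ in three steps.
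\sn
1) Consider those among the first $i$ existential formulas whose free variables are already interpreted and which hold in $K_i\,$. Name witnesses for them by new variables, and add the resulting quantifier free formulas.
\sn
2) Apply Lemma~\ref{pers} to $\sigma_i\,$. Name the element $c$ by a new variable $c_i\,$, name witnesses for $\theta(s,c_i)$, and add the resulting formula.
\sn
3) Apply Proposition~\ref{merge} to all interpreted variables and all formulas collected so far. This yields $K_{i+1}$ and new interpretations. By (i) and (iii), $\Delta(X_s)<vc_*<\infty$ still holds. By (ii) and (iii), there is an integer $N$ such that
\begin{equation}\label{bounds}
vc_*\leq Nvc_i\qquad\mbox{and}\qquad x=0\>\vee\>|vx|\leq Nvc_*
\end{equation}
for every interpreted variable $x$. Add these formulas to obtain $\Theta_{i+1}\,$.

\smallskip
Let $K$ be a nonprincipal ultraproduct of the $K_i\,$. It is an $\aleph_1$-saturated model of $T$. All variables that were used have interpretations in $K$, and these satisfy every $\Theta_i\,$. We have $X_s(K)=\emptyset$, $\dim X_s\leq n$ and $vc_*>\Z vt$. Let $\Gamma^-\subset\Gamma^+$ be the consecutive convex subgroups determined by $vc_*\,$.

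By (\ref{bounds}), $vc_i>\Gamma^-$ for all $i$. By step 2), $\sigma_i(s,c)$ therefore holds for all $i$ whenever $0<vc\in\Gamma^-$. So $(K,X_s)$ is critical and $\Delta(X_s)\supseteq\Gamma^-$. By Proposition~\ref{crit}, $\Delta(X_s)$ has no immediate successor, so it is not $\Gamma^-$. Hence $X_s$ has a point in a good extension $F$ of $(K,v_{\Gamma^+})$.

Let $k\subseteq K$ be the set of interpretations of the variables. An existential formula over $k$ that holds in $K$ holds in $K_i$ for infinitely many $i$. So it has received witnesses in step 1). It follows that $k$ is a subfield containing $t$ and that $k\ec K$. In particular, $k\in\cK$ and $t$ is a $p$-basis of $k$.

By (\ref{bounds}), $v_{\Gamma^+}$ is trivial on $k$. Lemma~\ref{lift} gives $k\ec K_{\Gamma^+}\,$. Thus $F$ is a good extension of the trivially valued field $k$. By (R), $X_s(k)\ne\emptyset$, which contradicts $X_s(K)=\emptyset$.
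\qed

\medskip\noindent
\emph{Proof of Theorem~\ref{MT}:} \ Combine Theorem~\ref{MTn} with Lemma~\ref{R}. \qed

\medskip\noindent
\emph{Proof of Corollaries~\ref{cor1} and~\ref{cor2}:} \
Let $K\models T$, and let $(L,v)$ be an extension that is immediate or a model of $T$. We may assume that $L$ is henselian. Coarsen both valuations by $\Gamma=\Z vt$. Then $K_\Gamma\subseteq L_\Gamma\subseteq\F_q((t))$, and $L_\Gamma|K_\Gamma$ is separable because $t$ is a $p$-basis of $K_\Gamma\,$. A henselian field is existentially closed in every separable extension within its completion \cite[Section 5]{K3}. So $L$ is a good extension of $(K,v_\Gamma)$, and $K\ec L$ by Theorem~\ref{MT}.

Part 2) of Lemma~\ref{T0} holds in $L$ with the same proof. It gives existential definitions of $\cO_v$ and of its maximal ideal $t\cO_v\,$. So $K$ is also existentially closed in $L$ as a valued field. By Robinson's Test, $T$ is model complete.

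The field $\F_q(t)^h$ is existentially closed in $\F_q((t))$. As model complete theories are $\forall\exists$-axiomatizable, it is a model of $T$. It embeds in every model, so $T$ is complete and $\F_q(t)^h\prec\F_q((t))$.

The hypothesis of Corollary~\ref{cor2} implies (b) for $T=T_1$ by Lemma~\ref{T0}. A complete recursively axiomatized theory is decidable.
\qed

\medskip\noindent
\emph{Proof of Corollary~\ref{cor3}:} \
It remains to deduce (a) from model completeness. Let $F$ be a good extension of $(K,v_\Gamma)$. By the proof of part 1) of Lemma~\ref{sol}, we may assume that $\Gamma=\Z vt$. Then $F$ is a good extension of the trivially valued field $k=\F_q(t)^h\ec K_\Gamma\,$. By (R), $F$ embeds over $k$ in an ultrapower of $k$, and hence in an ultrapower $L$ of $K$. The resulting map $K\to F\to L$ fixes $t$, so it preserves the valuation. By model completeness it is elementary. Therefore $K\ec F$.
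\qed

\section{The remaining case}\label{sectrem}
Let $(F|M,w)$ be as in (b), with $F\ne M$. Set $n=\trdeg F|M$ and $r=\trdeg Fw|Mw$.

The case $r=0$ does not occur. Indeed, $Mw\ec Fw$ would force $Fw=Mw$, and $M$ has no proper immediate extension.

If $r=n$, then the construction in part 1) of Proposition~\ref{crit} applies, since maximal fields are defectless. Every variety with a point in $F$ then has a point in $R\otimes M$ for a smooth algebra $R$ over the valuation ring of $M$ that maps to $Fw$. Since $Mw\ec Fw$, Hensel's Lemma provides a point in $M$. In particular, (b$_1$) holds.

What is left is the range $0<r<n$. Here the base field is maximal of rank one, the value group does not grow, and the residue field extension is transcendental. When the residue field of the base is perfect, the analogous statement is a case of the principle for tame fields \cite{K3}. By Corollary~\ref{cor2}, its extension to residue fields of $p$-degree one would decide the theory of $\F_q((t))$.

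\end{document}
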